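# Algebraization by gluing: a short proof of the Brenner–Schröer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner and Schröer extended Grothendieck's algebraization theorem from one ample line bundle to certain ample families. We give a short proof that needs neither multihomogeneous spectra nor an embedding of the formal scheme. The hypothesis provides a cover by projective formal schemes. We algebraize the resulting equivalence relation and observe that, on suitable open subsets, it is an ordinary Zariski gluing datum. The proof works over any adic noetherian ring and gives a necessary and sufficient condition for algebraizability.

## 1. Introduction

Let $R$ be a noetherian ring, separated and complete with respect to an ideal $I$. Formal schemes are adic over $\operatorname{Spf}R$. All morphisms and unlabelled products are over $R$. A superscript $(n)$ denotes reduction modulo $I^{n+1}$, and a hat denotes $I$-adic completion. A proper formal scheme $\mathfrak X$ is *algebraizable* if $\mathfrak X\cong\widehat X$ for some proper $R$-scheme $X$.

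For invertible sheaves $\mathcal L_1,\dots,\mathcal L_r$ and $d\in\mathbb N^r$, put $\mathcal L^d=\bigotimes_i\mathcal L_i^{d_i}$. For $\mathcal K\subset\mathcal L^d$, let $\mathcal K^m$ be the image of $\mathcal K^{\otimes m}$ in $\mathcal L^{md}$.

**Theorem 1.** *Let $\mathfrak X$ be a proper formal scheme over $R$, with invertible sheaves $\mathcal L_1,\dots,\mathcal L_r$. Suppose that for each closed point $x\in\mathfrak X$ there are $d\in\mathbb N^r$ and a coherent submodule $\mathcal K\subset\mathcal L^d$ such that $\mathcal K_x=\mathcal L^d_x$ and $\mathcal O(1)$ is ample on*
$$\operatorname{Proj}\Big(\bigoplus_{m\ge0}\mathcal K^m/I\mathcal K^m\Big).$$
*Then $\mathfrak X$ is algebraizable.*

For $R$ local with maximal ideal $I$, this is the theorem of Brenner and Schröer [BS, Theorem 6.1].

### Previous work

The case of one ample line bundle is due to Grothendieck [EGA, 5.4.5]. The only earlier proof of the Brenner–Schröer theorem that I know is the original one, which has four parts:

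1. It relates ampleness on a relative Proj to cohomology and to affine open subsets of the base [BS, §5].
2. It lifts sections of $\mathcal K^m$, using a uniform vanishing theorem on the Proj of a bigraded algebra.
3. It constructs multihomogeneous spectra and embeds all the $\mathfrak X^{(n)}$ in one of them [BS, §§2, 4]. See [MR] for a recent account of these spectra.
4. It algebraizes the resulting system of subschemes.

The last part is treated very briefly in [BS]. Its ambient scheme may be nonseparated, so Grothendieck's existence theorem does not apply directly. A general existence theorem covering this situation was later proved by Hall and Rydh [HR], using dévissage and pushouts of finite morphisms. More recently, McQuillan [M] used formal flattening to obtain criteria for algebraization by algebraic spaces, under different hypotheses.

### What is new

A *projective chart* of $\mathfrak X$ is a triple $(P,p,V)$ consisting of a projective $R$-scheme $P$, a morphism $p\colon\widehat P\to\mathfrak X$, and an open subset $V\subset\mathfrak X$ such that $p^{-1}(V)\to V$ is an isomorphism. A family of charts *covers* $\mathfrak X$ if its open sets $V$ do.

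**Theorem 2.** *A proper formal scheme covered by projective charts is algebraizable.*

Theorem 1 follows from this in one paragraph (§3), and Theorem 2 is proved by gluing open subschemes (§4). The converse of Theorem 2 also holds (§5).

This route eliminates parts 1 and 3 above. It replaces parts 2 and 4 by the classical projective case of Grothendieck's theory. The appendix derives that case from Serre vanishing in a few lines, so no difficulty is hidden there. We use no result of [BS], no nonseparated schemes and no algebraic spaces. We do not even need the existence theorem for proper nonprojective schemes.

Two of the ideas are classical. Passing to a projective cover is standard in formal existence theorems [EGA, §5.3], [HR]. Algebraizing a relation inside a product imitates Grothendieck's algebraization of a morphism through its graph [EGA, 5.4.1].

## 2. Preliminaries

Every maximal ideal of $R$ contains $I$, and proper morphisms are closed. Hence:

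**(N)** An open subset of a proper $R$-scheme $Y$ that contains $Y^{(0)}$ is all of $Y$.

We use two results of Grothendieck [EGA, 5.4.5 and 5.1.8], both reproved in the appendix.

**(G1)** If a proper formal scheme carries an invertible sheaf that is ample modulo $I$, then it is the completion of a projective $R$-scheme.

**(G2)** Let $Q$ be a projective $R$-scheme. Every system of closed subschemes $Z_n\subset Q^{(n)}$ with $Z_{n+1}\cap Q^{(n)}=Z_n$ consists of the reductions of a closed subscheme of $Q$. An inclusion between closed subschemes of $Q$ holds if it holds modulo $I^{n+1}$ for every $n$.

We also need a standard observation.

**Lemma 3.** *Let $f\colon Y\to Z$ be a proper morphism of $R$-schemes of finite type. Suppose that every $f^{(n)}$ is an isomorphism over a fixed open subset $\Omega\subset Z^{(0)}$. Then $f$ is an isomorphism over an open subset of $Z$ containing $\Omega$.*

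*Proof.* Let $z\in\Omega$. Since $f$ is proper and its fibre over $z$ is finite, $f$ is finite over a neighbourhood of $z$ [EGA, 4.4.11]. The finite homomorphism $\mathcal O_{Z,z}\to(f_*\mathcal O_Y)_z$ is bijective modulo every power of $I$. It is therefore surjective by Nakayama's lemma and injective by Krull's intersection theorem. So the coherent kernel and cokernel of $\mathcal O_Z\to f_*\mathcal O_Y$ vanish near $z$. ∎

## 3. Theorem 2 implies Theorem 1

Fix a closed point $x$, and take $\mathcal K\subset\mathcal L^d$ as in Theorem 1. Consider the proper $\mathfrak X^{(n)}$-schemes
$$\operatorname{Proj}\Big(\bigoplus_{m\ge0}\mathcal K^m/I^{n+1}\mathcal K^m\Big),\qquad n\ge 0.$$
Proj and $\mathcal O(1)$ commute with base change. These schemes are therefore the reductions of a proper formal scheme $\mathfrak P$, with a morphism $p\colon\mathfrak P\to\mathfrak X$ and an invertible sheaf $\mathcal O(1)$. By hypothesis this sheaf is ample modulo $I$, so (G1) gives $\mathfrak P=\widehat P$ with $P$ projective. On the open neighbourhood $V=\mathfrak X\setminus\operatorname{Supp}(\mathcal L^d/\mathcal K)$ of $x$, the algebra $\bigoplus\mathcal K^m$ is the symmetric algebra of an invertible sheaf, so $p$ is an isomorphism over $V$. Thus $(P,p,V)$ is a projective chart. These charts cover all closed points of $\mathfrak X$, hence all of $\mathfrak X$, and Theorem 2 applies. ∎

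## 4. Proof of Theorem 2

Choose finitely many projective charts $(P_i,p_i,V_i)$ covering $\mathfrak X$. Put $P=\coprod P_i$, a projective $R$-scheme, and let $p\colon\widehat P\to\mathfrak X$ be the induced morphism.

### Step 1. Algebraize the equivalence relation

Since $\mathfrak X^{(n)}$ is separated, $P^{(n)}\times_{\mathfrak X^{(n)}}P^{(n)}$ is a closed subscheme of $(P\times P)^{(n)}$. By (G2), there is a closed subscheme $E\subset P\times P$ with
$$E^{(n)}=P^{(n)}\times_{\mathfrak X^{(n)}}P^{(n)}\qquad\text{for all }n.\tag{1}$$
Reflexivity, symmetry and transitivity of $E$ are the inclusions
$$\Delta_P\subset E,\qquad \operatorname{swap}(E)\subset E,\qquad \operatorname{pr}_{12}^{-1}E\cap\operatorname{pr}_{23}^{-1}E\subset\operatorname{pr}_{13}^{-1}E$$
of closed subschemes of $P\times P$ or $P\times P\times P$. They hold modulo every $I^{n+1}$ by (1), so they hold by (G2).

For an $R$-scheme $T$ and $a,b\in P(T)$, write $a\sim b$ if $(a,b)\in E(T)$.

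### Step 2. Find open sets of unique representatives

Let $E_i=E\cap(P_i\times P)$, with its proper projections
$$s_i\colon E_i\to P_i,\qquad t_i\colon E_i\to P.$$
Let $W_i\subset P$ be the largest open subset over which $t_i$ is an isomorphism. By (1), $t_i^{(n)}$ is the base change of $p_i^{(n)}$ along $p^{(n)}$. Lemma 3 therefore gives
$$p^{-1}(V_i)\subset W_i.\tag{2}$$

Define
$$U_i=P_i\setminus s_i\big(t_i^{-1}(P\setminus W_i)\big),$$
which is open because $s_i$ is closed. Since $s_i^{-1}(U_i)\subset t_i^{-1}(W_i)$, the morphism $t_i$ maps $s_i^{-1}(U_i)$ isomorphically onto an open subscheme $N_i\subset P$. Put $r_i=s_it_i^{-1}\colon N_i\to U_i$. By construction, for $u\in U_i(T)$ and $a\in P(T)$,
$$u\sim a\quad\Longleftrightarrow\quad a\in N_i(T)\ \text{ and }\ r_i(a)=u.\tag{3}$$

*The $N_i$ cover $P$.* By (N), it suffices to show that every point $a\in p^{-1}(V_i)$ lies in $N_i$. By (2), $a=t_i(e)$ for some point $e\in E_i$. Put $u=s_i(e)$. Every point $e'\in s_i^{-1}(u)$ lies in $E^{(0)}$, so (1) gives
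$$p(t_i(e'))=p(u)=p(a)\in V_i.$$
Hence $t_i(e')\in W_i$ by (2). This shows that $u\in U_i$, and so $a\in N_i$.

### Step 3. Glue

Put $U_{ij}=U_i\cap N_j$. Together with (3), the three axioms of an equivalence relation give the axioms of a gluing datum.

* By reflexivity, $U_{ii}=U_i$ and $r_i|_{U_i}$ is the identity.
* By symmetry, $r_j$ maps $U_{ij}$ isomorphically onto $U_{ji}$, with inverse $r_i$.
* If $u\in(U_{ij}\cap U_{ik})(T)$, then $r_k(u)\sim u\sim r_j(u)$. By transitivity, $r_j(u)\in U_{jk}(T)$ and $r_kr_j(u)=r_k(u)$.

So the $U_i$ glue to an $R$-scheme $X$ of finite type. It is covered by open immersions $\iota_i\colon U_i\to X$, and $\iota_i(u)=\iota_j(v)$ if and only if $u\sim v$. Consequently, for $a\in N_i(T)$ and $b\in N_j(T)$,
$$\iota_ir_i(a)=\iota_jr_j(b)\quad\Longleftrightarrow\quad a\sim b.$$
Taking $a=b$ shows that the morphisms $\iota_ir_i\colon N_i\to X$ glue to a morphism $q\colon P\to X$. The same equivalence then says that
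$$P\times_XP=E.\tag{4}$$
The inclusion $U_i\subset P$ gives a section of $q$ over $\iota_i(U_i)$. In particular, $q$ is surjective.

The diagonal of $X$ meets $U_i\times U_j$ in the closed subscheme $E\cap(U_i\times U_j)$, so $X$ is separated. It is universally closed over $R$ because the proper scheme $P$ surjects onto it. Thus $X$ is proper.

### Step 4. Identify the completion

A morphism $f\colon Y\to Z$ with sections Zariski-locally on $Z$ is the coequalizer of $Y\times_ZY\rightrightarrows Y$. Indeed, suppose $g\colon Y\to T$ equalizes the two projections. Then the composites of $g$ with the local sections agree on overlaps, and they glue to the unique $h\colon Z\to T$ with $hf=g$.

Both $p^{(n)}$ and $q^{(n)}$ have such local sections. By (1) and (4), both are coequalizers of $E^{(n)}\rightrightarrows P^{(n)}$. Hence there is a unique isomorphism $h_n\colon X^{(n)}\to\mathfrak X^{(n)}$ with $h_nq^{(n)}=p^{(n)}$. By uniqueness, the $h_n$ are compatible. Therefore $\widehat X\cong\mathfrak X$. ∎

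## 5. Remarks

**The converse of Theorem 2.** Chow's lemma has the following refined form [RG, Part I, 5.7.14]. If $U$ is a dense quasi-projective open subscheme of a proper $R$-scheme $Y$, then some morphism $P\to Y$, with $P$ projective over $R$, is an isomorphism over $U$.

Apply this to the schematic closure of each affine open subset of a proper $R$-scheme $X$, and complete. This covers $\widehat X$ by projective charts. Thus *a proper formal scheme is algebraizable if and only if it is covered by projective charts.* This remark is not used in the proofs above.

**Scope.** Brenner and Schröer also ask whether it suffices that the $\mathcal L_i$ restrict to an ample family on the closed fibre [BS, Question 6.3]. We do not address that question.

## Appendix. The projective case

For completeness we recall Grothendieck's proofs of (G1) and (G2).

**Lifting sections.** Let $\mathfrak Y$ be a proper formal scheme, $\mathcal F$ a coherent sheaf on it, and $\mathcal M$ an invertible sheaf that is ample modulo $I$. We claim that for $m\gg0$, every global section of $(\mathcal F/I\mathcal F)\otimes\mathcal M^m$ lifts to $\mathcal F\otimes\mathcal M^m$.

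The module $\bigoplus_n I^n\mathcal F/I^{n+1}\mathcal F$ defines a coherent sheaf on $\mathfrak Y^{(0)}\times_{R/I}\operatorname{Spec}(\operatorname{gr}_IR)$. This scheme is affine over $\mathfrak Y^{(0)}$ and proper over the noetherian ring $\operatorname{gr}_IR$, and the pullback of $\mathcal M$ to it is ample. Serre vanishing gives an $m_0$ such that
$$H^1\big(\mathfrak Y^{(0)},(I^n\mathcal F/I^{n+1}\mathcal F)\otimes\mathcal M^m\big)=0\qquad(n\ge0,\ m\ge m_0).$$
So for $m\ge m_0$, sections lift successively modulo all powers of $I$. Passing to the limit proves the claim.

**Proof of (G2).** We may assume $Q=\mathbb P^N_R$. Let $\mathcal J\subset\mathcal O_{\widehat Q}$ be the coherent ideal of the formal subscheme defined by the $Z_n$. For $m\gg0$, finitely many global sections generate $(\mathcal J/I\mathcal J)(m)$, and they lift to $\mathcal J(m)$. The lifts generate $\mathcal J(m)$ by Nakayama's lemma. They belong to
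$$H^0(\widehat Q,\mathcal O(m))=\varprojlim_n\,(R/I^{n+1})[x_0,\dots,x_N]_m=R[x_0,\dots,x_N]_m.$$
These homogeneous polynomials define a closed subscheme with reductions $Z_n$.

Now let $Z,Z'\subset Q$ be closed subschemes with $Z^{(n)}\subset Z'^{(n)}$ for all $n$. The ideal of $Z\cap Z'$ in $Z$ lies in every $I^{n+1}\mathcal O_Z$. By Krull's theorem it vanishes near $Z^{(0)}$, and by (N) it vanishes everywhere. So $Z\subset Z'$. ∎

**Proof of (G1).** Let $\mathfrak Y$ and $\mathcal M$ be as above. For $m\gg0$, choose sections of $\mathcal M^m/I\mathcal M^m$ defining a closed immersion $\mathfrak Y^{(0)}\to\mathbb P^N_{R/I}$, and lift them to $\mathcal M^m$. The lifts define compatible morphisms $\mathfrak Y^{(n)}\to\mathbb P^N_{R/I^{n+1}}$. These are closed immersions, since they are so modulo the nilpotent ideal $I/I^{n+1}$. Now apply (G2). ∎
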